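\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{expl}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\zt}{\mathbb Z_2}
\newcommand{\zl}{\mathbb Z_{(2)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Signatures and Euler characteristics of twisted Spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed oriented $(8m+4)$-manifold contains a closed $4$-dimensional submanifold with Spin normal bundle and the same signature. Hence, for every oriented twisted Spin structure, the possible signatures, and the possible parities of the Euler characteristic, depend only on the dimension mod $8$. The untwisted case is Ochanine's theorem. We show that this periodicity can fail for nonorientable structures, and we find the possible parities for a family of higher analogues of $\mathrm{Pin}^{\pm}$.
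\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In which dimensions can a manifold with a given tangential structure have odd Euler characteristic? Hoekzema, Stehouwer, and Vesel\'a point out in \cite{HSV2} that the answer is not known in general. It determines whether the cut-and-paste group one dimension lower is the bordism group or an extension of it by $\Z/2$ (\cite{HSV1}).

The question has been studied for particular structures. The signature of a Spin $(8m+4)$-manifold is divisible by $16$, by Rokhlin (\cite{R}) for $m=0$ and Ochanine (\cite{O}) in general, so its Euler characteristic is even. Hoekzema (\cite{H}) proved that a manifold with $w_i=0$ for $0<i<2^k$ has even Euler characteristic unless its dimension is divisible by $2^{k+1}$. The $\mathrm{Pin}^{\pm}$ cases are settled in \cite{HSV2}, and Kuroda (\cite{Ku}) treats $\mathrm{Pin}^-$ and a twisted form of String. In dimension $4$, Teichner (\cite{T}) studied the signatures of manifolds whose universal cover is Spin. We treat all oriented twisted Spin structures at once, by reducing both the parity question and the finer signature question to dimension $4$.

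All manifolds are smooth and closed, but need not be connected. We write $\sigma$ for the signature, $\chi$ for the Euler characteristic, and $\zt$ for $\Z/2$. Our main result is the following.

\begin{thm}\label{main}
Every oriented manifold $M$ of dimension $8m+4$ contains an oriented $4$-dimensional submanifold $Z$ such that the normal bundle of $Z$ is Spin and $\sigma(Z)=\sigma(M)$.
\end{thm}

If $M$ is Spin, then so is $Z$. Thus Theorem \ref{main} deduces Ochanine's theorem from Rokhlin's. Its use here is that it makes no assumption on $w_2(M)$.

Let $X$ be a connected CW complex and $b\in H^2(X;\zt)$. An \emph{$(X,b)$-manifold} is an oriented manifold $M$ with a map $f:M\to X$ such that $f^*b=w_2(M)$. Manifolds with structure group $\mathrm{Spin}\times_{\{\pm1\}}G$ arise from $X=B(G/\{\pm1\})$, and oriented manifolds with fundamental group $\pi$ and Spin universal cover arise from $X=K(\pi,1)$. The signatures of $4$-dimensional $(X,b)$-manifolds form a subgroup of $\Z$, which contains $16$ because of the $K3$ surface. Let $d(X,b)\in\{1,2,4,8,16\}$ be its positive generator.

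\begin{thm}\label{twisted}
\mbox{}
\begin{itemize}
\item[a.] For every $m\ge0$, the signatures of $(8m+4)$-dimensional $(X,b)$-manifolds are exactly the multiples of $d(X,b)$. In dimension $8m$, every integer occurs.
\item[b.] There is an $n$-dimensional $(X,b)$-manifold with odd Euler characteristic if and only if $n\equiv0\pmod 8$, or $n\equiv4\pmod8$ and $d(X,b)=1$.
\item[c.] If $d(X,b)=1$, then there is a class $z\in H_4(X;\Z)$ such that $\la b^2,z\ra\ne0$ and $\la y^2+by,z\ra=0$ for all $y\in H^2(X;\zt)$. The converse holds if multiplication by $b$ is injective on $H^1(X;\zt)$, for example if $X$ is simply connected.
\end{itemize}
\end{thm}

In particular, the divisibility of the signature found in dimension $4$ for any pair $(K(\pi,1),b)$, such as those considered in \cite{T}, holds and is sharp in every dimension $8m+4$.

Theorem \ref{main} rests on a congruence for the Hirzebruch polynomials $L_j$. Let $R=\zl[p_1,p_2,\ldots]$, where $p_j$ has weight $j$ and is regarded as the $j$th elementary symmetric function of variables $y_i$. The operators
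$$\partial=\sum_i y_i^2\frac{\partial}{\partial y_i}\qquad\text{and}\qquad D=p_1-2\partial$$
preserve $R$ and raise weight by $1$.

\begin{thm}\label{cong}
For each $m\ge0$, there are elements $P,Q\in R$, of weights $2m$ and $2m+1$, such that $L_{2m+1}=\frac13DP-8Q$.
\end{thm}

We prove this in Section \ref{congsec}. In Section \ref{exsec}, we turn $P$ and $Q$ into an element of $KO(M)$ and then into the submanifold $Z$. Writing the signature in terms of twisted $\widehat A$-genera is a familiar route to Ochanine's theorem; see Liu (\cite{L}). The additional point here is that the twisting bundle can be chosen trivial on the $(8m-1)$-skeleton. For this we use a theorem of Anderson, Brown, and Peterson (\cite{ABP}).

Orientability is needed. In Example \ref{ex}, we give a nonorientable twisted Spin structure which permits odd Euler characteristic in dimension $10$ but not in dimension $2$. We have not found a general answer for nonorientable structures, but we can treat twists by a line bundle. For $k\ge1$ and $0\le j<2^k$, say that $M$ has \emph{type $(k,j)$} if there is a class $a\in H^1(M;\zt)$ such that $w_i(M)=\binom jia^i$ for all $i<2^k$. Types $(2,1)$ and $(2,3)$ are $\mathrm{Pin}^+$ and $\mathrm{Pin}^-$, and type $(k,0)$ is Hoekzema's condition.

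\begin{thm}\label{pin}
Let $\ell_r$ be the least nonnegative residue of $j-1$ mod $2^r$. If there is an $n$-manifold of type $(k,j)$ with odd Euler characteristic, then one of the following holds.
\begin{itemize}
\item[i.] $n\equiv0\pmod{2^{k+1}}$.
\item[ii.] $j$ is odd and $n\equiv j-1\pmod{2^k}$.
\item[iii.] $j$ is odd and $n\equiv\ell_r\pmod{2^{k+1}}$ for some $r$ with $1\le r<k$.
\end{itemize}
The converse is true if $k\le3$, and for all $k$ if $j=1$.
\end{thm}

Thus the higher analogue of $\mathrm{Pin}^+$, type $(k,1)$, permits odd Euler characteristic exactly in the dimensions divisible by $2^k$. For $k=2$, we recover the parity theorem of \cite{HSV2}. The answer for $k=3$ is given in Table \ref{T1}. We make no claim about the converse when $k\ge4$ and $j\ne1$.

\begin{table}[h]
\caption{Dimensions with odd Euler characteristic, type $(3,j)$}
\label{T1}
\begin{tabular}{c|ccccc}
$j$&even&$1$&$3$&$5$&$7$\\
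\hline
$n$ mod $16$&$0$&$0,8$&$0,2,10$&$0,4,12$&$0,2,6,14$
\end{tabular}
\end{table}

We end the introduction by deducing Theorem \ref{twisted} from Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{twisted}]
(a) Let $(M,f)$ be an $(X,b)$-manifold of dimension $8m+4$, and let $Z$ be as in Theorem \ref{main}. Its normal bundle is Spin, so $w_2(Z)=w_2(M)|Z$. Hence $(Z,f|Z)$ is an $(X,b)$-manifold, and $d(X,b)$ divides $\sigma(M)$. The manifold $HP^{2m}$ is Spin and has signature $1$. Its products with $(X,b)$-manifolds of dimensions $4$ and $0$ realize all the asserted values.

(b) An oriented $n$-manifold has $\chi\equiv\sigma$ mod $2$ if $4$ divides $n$, and has even $\chi$ otherwise. Now apply (a).

(c) On an oriented $4$-manifold $Z$, we have $\sigma(Z)\equiv\la w_2^2,[Z]\ra$ mod $2$ and $y^2=w_2y$ for all $y\in H^2(Z;\zt)$. So if $\sigma(Z)$ is odd, we may take $z=f_*[Z]$.

For the converse, we use the James spectral sequence, which has $E^2_{p,q}=H_p(X;\Omega^{Spin}_q)$ and converges to the bordism of the twisted Spin structure determined by $b$. By \cite[Proposition 1]{T}, the differential $d_2$ on $E^2_{p,1}$ for $p\le4$ is dual to $\sq^2+b$, and on $E^2_{p,0}$ for $p\le5$ it is reduction mod $2$ followed by this dual. Thus $d_2z=0$. The differential $d_2:E^2_{3,1}\to E^2_{1,2}$ is dual to multiplication by $b$ on $H^1(X;\zt)$, and so is onto. Therefore $d_3z=0$, and $d_4z=0$ because $\Omega_3^{Spin}=0$. Hence $z=f_*[Z]$ for an $(X,b)$-manifold $Z$, and $\sigma(Z)\equiv\la b^2,z\ra$ is odd.
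\end{proof}

\section{Proof of Theorem \ref{cong}}\label{congsec}

For $f\in1+y\Q[[y]]$, let $K(f)=\prod_if(y_i)$ be the associated multiplicative sequence. Its coefficients, as a power series in the $p_j$, are integer polynomials in those of $f$. With $y=x^2$, we have
$$K(x/\tanh x)=\sum L_j\qquad\text{and}\qquad K(x/\tan x)=\sum(-1)^jL_j.$$
We will show that, mod $16$, the flow generated by $D$ carries the second series to the first. The flow is given by the usual weighted action of linear fractional transformations.

\begin{lem}\label{flow}
If $f_s(y)=(1+2sy)^{1/2}f\bigl(y/(1+2sy)\bigr)$, then $K(f_s)=e^{sD}K(f)$.
\end{lem}

\begin{proof}
Put $t=1+2sy$. Both $\partial f_s/\partial s$ and $yf_s-2y^2\,\partial f_s/\partial y$ are equal to
$$yt^{-1/2}f(y/t)-2y^2t^{-3/2}f'(y/t).$$
By the product rule, $\frac{\partial}{\partial s}K(f_s)=DK(f_s)$. In each weight, $K(f_s)$ is a polynomial in $s$, so Taylor's formula at $s=0$ gives the result.
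\end{proof}

\begin{lem}\label{tan}
The series $x/\tanh x$ and $x/\tan\bigl(x(1+\frac43x^2)^{-1/2}\bigr)$ lie in $\zl[[x^2]]$ and are congruent mod $16$.
\end{lem}

\begin{proof}
The compositional inverses of $\tanh x$ and $\tan\bigl(x(1+\frac43x^2)^{-1/2}\bigr)$ are $u\,g(u^2)$ and $u\,h(u^2)$, where
$$g(w)=\sum_{j\ge0}\frac{w^j}{2j+1}\qquad\text{and}\qquad h(w)=g(-w)\bigl(1-\tfrac43w\,g(-w)^2\bigr)^{-1/2}.$$
The series $(1-4z)^{-1/2}=\sum\binom{2j}jz^j$ is integral and is $1$ mod $2$. So $g$ and $h$ lie in $1+w\zl[[w]]$ and agree mod $2$. Compositional inverses and reciprocals preserve integrality and congruences for such series, so it suffices to prove that $g\equiv h$ mod $16$.

Since $(2j+1)^2=1+8\binom{j+1}2$, the inverse of $2j+1$ mod $16$ is $2j+1+8\binom{j+1}2$. Hence
$$g(w)\equiv\frac{1+w}{(1-w)^2}+\frac{8w}{(1-w)^3}=\frac{1+w}{(1-w)^2}\Bigl(1+\frac{8w}{1-w^2}\Bigr)\pmod{16}.$$
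Series which agree mod $16$ have squares which agree mod $32$. Using also that $(1-w)^4\equiv(1+w)^2(1-w^2)$ mod $2$, we obtain
$$g(w)^{-2}\equiv\frac{(1-w)^4}{(1+w)^2}+16w\pmod{32}.$$
Therefore, mod $32$,
$$g(-w)^{-2}-g(w)^{-2}\equiv\frac{(1+w)^6-(1-w)^6}{(1-w^2)^2}=12w+\frac{64w^3}{(1-w^2)^2}\equiv\tfrac43w.$$
By definition, $h(w)^{-2}=g(-w)^{-2}-\frac43w$. Thus $g^2\equiv h^2$ mod $32$. Since $g\equiv h$ mod $2$, the series $(g+h)/2$ is integral, and it is a unit because its constant term is $1$. It follows that $g\equiv h$ mod $16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
By Lemma \ref{tan}, each $L_j$ lies in $R$. Apply Lemma \ref{flow} with $f=x/\tan x$ and $s=\frac23$. Then $f_s$ is the second series of Lemma \ref{tan}, and so
$$\sum L_j\equiv e^{2D/3}\sum(-1)^jL_j\pmod{16}.$$
Taking the terms of weight $2m+1$ gives
\begin{equation}\label{odd}
2L_{2m+1}\equiv\sum_{i=1}^{2m+1}(-1)^{i-1}\frac{2^i}{3^i\,i!}D^iL_{2m+1-i}\pmod{16R}.
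\end{equation}
The exponent of $2$ in $i!$ is at most $i-1$, so
$$P=\sum_{i=1}^{2m+1}\frac{(-2)^{i-1}}{3^{i-1}\,i!}D^{i-1}L_{2m+1-i}$$
lies in $R$. Now (\ref{odd}) says that $L_{2m+1}\equiv\frac13DP$ mod $8R$.
\end{proof}

For example, if $m=1$, then $P=(p_2+2p_1^2)/135$, and
$$L_3-\tfrac13DP=\tfrac{16}{945}(3p_3-3p_1p_2+p_1^3).$$

\section{Existence of submanifolds}\label{exsec}

In this section, we prove Theorem \ref{main}. There is nothing to prove if $m=0$. We assume that $m\ge1$ and, treating components separately, that $M$ is connected. The following lemma constructs $4$-manifolds from bundles.

\begin{lem}\label{PT}
Suppose $E\in KO(M)$ restricts to $0$ on the $(8m-1)$-skeleton. Then there is an oriented $4$-dimensional submanifold $Z\subset M$ with Spin normal bundle such that
$$\sigma(Z)=-8\la\widehat A(M)\ch(E\otimes\C),[M]\ra.$$
\end{lem}

\begin{proof}
The map classifying $E$ lifts to the $(8m-1)$-connected cover of $BO$, which is $\Omega^\infty\Sigma^{8m}ko$. So $E$ is in the image of
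$$ko^{8m}(M)\to KO^{8m}(M)\approx KO(M).$$
The Atiyah--Bott--Shapiro map $MSpin\to ko$ (\cite{ABS}) induces an isomorphism on $\pi_i$ for $i\le7$. Since $M$ has dimension $8m+4$, it induces an isomorphism $MSpin^{8m}(M)\to ko^{8m}(M)$.

By the Pontryagin--Thom construction, an element of $MSpin^{8m}(M)$ is represented by a map $e:Z\to M$ from a $4$-manifold, together with a Spin structure on $e^*TM-TZ$. Its image in $KO(M)$ is the direct image $e_!(1)$. Choose such a representative with $e_!(1)=E$. The orientations of $M$ and of $e^*TM-TZ$ orient $Z$. Since $\dim M\ge12$, we may assume that $e$ is an embedding. The Riemann--Roch theorem of \cite{AH} gives
$$\la\widehat A(M)\ch(E\otimes\C),[M]\ra=\pm\la\widehat A(Z),[Z]\ra=\mp\sigma(Z)/8,$$
where the sign depends only on conventions. Reversing the orientation of $Z$ if necessary, we obtain the stated formula.
\end{proof}

Let $\pi^j(\xi)$ be the $KO$-Pontryagin classes of an oriented bundle $\xi$. For $J=(j_1,\ldots,j_r)$, let $\pi^J=\pi^{j_1}\cdots\pi^{j_r}$ and $n(J)=j_1+\cdots+j_r$. We use the following facts (\cite[Theorem 2.1]{ABP}; see also \cite[Chapter XI]{S}). They do not require $\xi$ to be Spin.

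\begin{prop}\label{ABP}
\mbox{}
\begin{itemize}
\item[i.] If the Pontryagin classes of $\xi$ are the elementary symmetric functions of $y_i=x_i^2$, then $\ch(\pi^j(\xi)\otimes\C)$ is the $j$th elementary symmetric function of the classes $e^{x_i}+e^{-x_i}-2$.
\item[ii.] The class $\pi^J(\xi)$ restricts to $0$ on the $(4n(J)-1)$-skeleton if $n(J)$ is even, and on the $(4n(J)-3)$-skeleton if $n(J)$ is odd.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ and $Q$ be as in Theorem \ref{cong}. Their denominators are odd, so there is an integer $c\equiv1$ mod $16$ such that $cP$ and $cQ$ have integer coefficients. Let $E\in KO(M)$ be obtained from $cP+cQ$ by substituting $\pi^j(TM)$ for $p_j$. It is an integral combination of classes $\pi^J(TM)$ with $n(J)=2m$ or $2m+1$. By Proposition \ref{ABP}(ii), it restricts to $0$ on the $(8m-1)$-skeleton.

Since $e^x+e^{-x}-2=y+\frac1{12}y^2+\cdots$, Proposition \ref{ABP}(i) gives
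$$\ch(E\otimes\C)=c\bigl(P+\tfrac1{12}\partial P+Q\bigr),$$
where the right side is evaluated on the Pontryagin classes of $M$. Terms of higher weight vanish for dimensional reasons. Also $\widehat A(M)=1-\frac1{24}p_1+\cdots$. Hence the top-dimensional component of $-8\widehat A(M)\ch(E\otimes\C)$ is
$$c\bigl(\tfrac13p_1P-\tfrac23\partial P-8Q\bigr)=c\bigl(\tfrac13DP-8Q\bigr)=cL_{2m+1}.$$
By Lemma \ref{PT} and the signature theorem, there is a submanifold $Z'$ with Spin normal bundle such that $\sigma(Z')=c\,\sigma(M)\equiv\sigma(M)$ mod $16$.

The $K3$ surface is Spin and has signature $-16$. It embeds in any ball in $M$, and the normal bundle of such an embedding is Spin. Adding suitably oriented disjoint copies of it to $Z'$ gives the required $Z$.
\end{proof}

\section{Nonorientable manifolds}\label{pinsec}

In this section, we prove Theorem \ref{pin} and give the promised example. Cohomology has $\zt$ coefficients, and $N=2^k$. For a virtual bundle $\xi$, the total Wu class $v(\xi)$ is defined by $\sq v(\xi)=w(\xi)$. It is multiplicative in $\xi$. Part (a) of the next lemma is the bundle version of a result of \cite{H}.

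\begin{lem}\label{wu}
Suppose $w_i(\xi)=0$ for $0<i<N$.
\begin{itemize}
\item[a.] $v_m(\xi)=0$ unless $N$ divides $m$.
\item[b.] $\sq^i(v_m(\xi)^2)=0$ for all $m$ and all $0<i<N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cA$ be the Steenrod algebra, and let $I$ be the right ideal generated by the $\sq^i$ with $0<i<N$. The annihilator of $I$ in Milnor's dual algebra (\cite{M}) is
$$B_k=\zt[\xi_1^{2^k},\xi_2^{2^{k-1}},\ldots,\xi_k^2,\xi_{k+1},\ldots].$$
Since $\sq^m$ is dual to $\xi_1^m$, it lies in $I$ unless $N$ divides $m$.

We claim that $\sq^m\theta\in I$ for all $m$ whenever $0<|\theta|<N/2$. Apply the coproduct $\xi_s\mapsto\sum\xi_{s-r}^{2^r}\otimes\xi_r$, and then send $\xi_1$ to $t$ and the higher $\xi_s$ to $0$ in the first factor. The result is the ring homomorphism
$$\xi_s\mapsto\xi_s+t^{2^{s-1}}\xi_{s-1},$$
and $\la\sq^m\theta,f\ra$ is the value of $\theta$ on the coefficient of $t^m$ in the image of $f$. This homomorphism sends $B_k$ into $B_{k-1}[t]$, and $B_{k-1}$ is zero in positive degrees less than $N/2$. This proves the claim.

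Let $U$ be the Thom class of $-\xi$, and denote the canonical antiautomorphism of $\cA$ by a bar. Then $\sq U=w(\xi)^{-1}U$, so $\overline{\sq^m}\,U=v_m(\xi)U$. The operations $\sq^i$ with $0<i<N$ annihilate $U$, and they generate a subalgebra preserved by the antiautomorphism. So $\overline I$ annihilates $U$, which gives (a). By the claim, for $0<i<N/2$,
$$0=\sq^i(v_m(\xi)U)=(\sq^iv_m(\xi))U.$$
Part (b) now follows from the Cartan formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pin}]
Let $M$ be an $n$-manifold of type $(k,j)$ with $\chi(M)$ odd. Let $\lambda$ be the line bundle with $w_1(\lambda)=a$. Then $\xi=TM-j\lambda$ satisfies the hypothesis of Lemma \ref{wu}. By Wu's formula,
$$1=\la v(TM)^2,[M]\ra=\la(1+a+a^2+a^4+\cdots)^{2j}v(\xi)^2,[M]\ra.$$
So there are an even integer $\ell\ge0$ and a class $u=v_m(\xi)^2$, with $\ell+2m=n$, such that $\la a^\ell u,[M]\ra\ne0$. By Lemma \ref{wu}(a), $n\equiv\ell$ mod $2N$. If $\ell=0$, this is case (i).

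Suppose $\ell>0$. For any homogeneous class $y$ of degree less than $n$, Wu's formula gives $\la\sq(y)w(M)^{-1},[M]\ra=0$. Take $y=a^{\ell-i}u$, where $0<i<N$ and $i\le\ell$. By Lemma \ref{wu}(b), and since $w(M)=(1+a)^j$ in degrees less than $N$, the component of $\sq(y)w(M)^{-1}$ in degree $n$ is that of $a^{\ell-i}(1+a)^{\ell-i-j}u$. Therefore
\begin{equation}\label{binom}
\binom{\ell-i-j}{i}\equiv0\pmod2.
\end{equation}
For $i=2^s$, (\ref{binom}) says that the coefficient of $2^s$ in the $2$-adic expansion of $\ell-j$ is $1$.

Let $r$ be the smaller of $k$ and the number of binary digits of $\ell$. We may use $i=2^s$ for every $s<r$, and so $\ell\equiv j-1$ mod $2^r$. Since $r\ge1$ and $\ell$ is even, $j$ is odd. If $r=k$, we are in case (ii). If $r<k$, then $\ell<2^r$, so $\ell=\ell_r$ and we are in case (iii).

For the converse, recall that $w(RP^\ell)=(1+x)^{\ell+1}$. In case (ii), $RP^n$ has type $(k,j)$, and its Euler characteristic is $1$ because $n$ is even. This completes the proof when $j=1$, for then every $\ell_r$ is $0$ and cases (i) and (iii) are contained in case (ii).

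Now let $k=1$, $2$, or $3$, and let $W$ be $CP^2$, $HP^2$, or the Cayley plane, respectively. Then $W$ has dimension $2^{k+1}$, Euler characteristic $3$, and $w_i(W)=0$ for $0<i<2^k$. Powers of $W$, with $a=0$, realize case (i). In case (iii), $\ell_r$ is even, and $RP^{\ell_r}$ has type $(k,j)$ because $x^{2^r}=0$ in its cohomology. Its products with powers of $W$ realize this case.
\end{proof}

Finally, we show that the reduction of the dimension mod $8$ in Theorem \ref{twisted}(b) does not extend to all nonorientable twisted Spin structures.

\begin{expl}\label{ex}
Consider manifolds with classes $x,t\in H^1$ such that $w_1=x+t$ and $w_2=xt$. Every such surface has even Euler characteristic, but there is such a $10$-manifold with Euler characteristic $1$.
\end{expl}

\begin{proof}
On a surface, $x^2=w_1x=x^2+xt$, so $w_2=xt=0$.

For the $10$-manifold, let $\lambda$ be the canonical line bundle over $RP^2$, with $w_1(\lambda)=x$. Let $M$ be the real projective bundle of the sum of $2\lambda$ and a trivial bundle of rank $7$. Let $t$ be $w_1$ of the tautological line bundle over $M$. Then $\chi(M)=\chi(RP^2)\chi(RP^8)=1$, and
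$$w(M)=(1+x)^3(1+t+x)^2(1+t)^7=1+(x+t)+xt+\cdots.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} D. W. Anderson, E. H. Brown, and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. \textbf{86} (1967), 271--298.

\bibitem{ABS} M. F. Atiyah, R. Bott, and A. Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl. 1, 3--38.

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.

\bibitem{H} R. S. Hoekzema, \emph{Manifolds with odd Euler characteristic and higher orientability}, Int. Math. Res. Not. (2020), 4496--4511.

\bibitem{HSV1} R. S. Hoekzema, L. Stehouwer, and S. Vesel\'a, \emph{SKK groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.

\bibitem{HSV2} R. S. Hoekzema, L. Stehouwer, and S. Vesel\'a, \emph{The Euler characteristic of $\mathrm{Pin}^\pm$ manifolds}, arXiv:2610.06747.

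\bibitem{Ku} N. Kuroda, \emph{A refinement of the Pontryagin--Thom theorem and its applications}, arXiv:2602.16270.

\bibitem{L} K. Liu, \emph{Modular invariance and characteristic numbers}, Comm. Math. Phys. \textbf{174} (1995), 29--42.

\bibitem{M} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958), 150--171.

\bibitem{O} S. Ochanine, \emph{Signature modulo 16, invariants de Kervaire g\'en\'eralis\'es et nombres caract\'eristiques dans la $K$-th\'eorie r\'eelle}, M\'em. Soc. Math. France \textbf{5} (1981).

\bibitem{R} V. A. Rokhlin, \emph{New results in the theory of four-dimensional manifolds}, Dokl. Akad. Nauk SSSR \textbf{84} (1952), 221--224.

\bibitem{S} R. E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{T} P. Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993), 745--759.

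\end{thebibliography}

\end{document}
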